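\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bO}{\boldsymbol\Omega}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Ergodic Averages over Beurling Integers]{Ergodic Averages over Beurling Integers:\\ the Sharp Remainder}
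\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Richter proved that every orbit of a uniquely ergodic system is equidistributed along $\Omega(n)$. We determine how regular a system of Beurling integers must be for this to remain true. Write $V=\log\log x$. For $\eta$ satisfying mild monotonicity conditions, the estimate $N(x)=ax+O(x\exp(-\eta(V)\sqrt V))$ forces the Bergelson--Richter theorem if and only if $\int^\infty\eta(V)^2(V\log V)^{-1}\,dV$ diverges. Nothing is assumed about the primes. When the integral converges, the theorem can fail for an irrational rotation, even in the presence of Chebyshev's bounds.

For multiplicative actions with $d$ generators we obtain the corresponding exact test, with critical exponent $d/(d+1)$ in place of $1/2$. The main step is to show, under a much weaker hypothesis on $N$, that equidistribution for circle rotations implies shift invariance of the prime-factor counts in total variation. This is done by matching primes in nearby cells at every dyadic scale.
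\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Beurling system is an unbounded sequence $1<p_1\le p_2\le\cdots$ of real numbers, called primes, together with the free commutative monoid that they generate, whose elements are called integers. Let $N(x)$ be the number of integers of value at most $x$. The basic problem of the subject is to decide how closely $N(x)$ must follow a linear function for a given theorem of number theory to survive. For the prime number theorem, the estimate $N(x)=ax+O(x/\log^\gamma x)$ suffices when $\gamma>3/2$, and not when $\gamma=3/2$ \cite{Beu,Dia}. We solve this problem for the dynamical generalization of the prime number theorem found by Bergelson and Richter \cite{BR}. To our knowledge it was open even for irrational rotations, where their theorem reduces to that of Erd\H{o}s and Delange \cite{Erd,Del}.

The obstacle is a lack of information about primes. Bergelson and Richter compare primes with products of two primes of almost the same size, and to find these they count primes in intervals $[y,(1+\varepsilon)y]$. In a Beurling system even Chebyshev's bounds may fail once $\gamma<1$ \cite{Hall}. The critical remainder turns out to be larger than $x/\log^\gamma x$ for every $\gamma>0$, and from such a remainder we can locate primes only in ranges of the form $[y,y^{1+o(1)}]$.

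The answer is an integral test. Call $\eta:[1,\infty)\to(0,\infty)$ \emph{admissible} if $\eta(V)$ is nonincreasing and $V^{1/4}\eta(V)$ is nondecreasing. For an integer $d\ge1$, put
\[
K_{d,\eta}(V):=\eta(V)V^{d/(d+1)},\qquad I_d(\eta):=\int_3^\infty\frac{\eta(V)^{d+1}}{V\log V}\,dV.
\]
We say that a system is \emph{$(d,\eta)$-regular} if, for some $a>0$,
\begin{equation}\label{eq:regular}
N(x)=ax+O\big(x\exp(-K_{d,\eta}(\log\log x))\big),\qquad x\to\infty.
\end{equation}
Let $\Omega(n)$ count the prime factors of $n$ with multiplicity, let $\psi(x):=\sum_{p^k\le x}\log p$, and let $\E_{n\le x}$ denote the average over the integers of the system up to $x$.

\begin{mainthm}\label{thm:A}
Let $\eta$ be admissible.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Suppose that $I_1(\eta)=\infty$. Let $T$ be a continuous self-map of a compact metric space $X$ with exactly one invariant Borel probability measure $\mu$. Then, in every $(1,\eta)$-regular system and for every $f\in C(X)$,
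\begin{equation}\label{eq:BR}
\sup_{y\in X}\left|\E_{n\le x}f(T^{\Omega(n)}y)-\int_Xf\,d\mu\right|\longrightarrow0,\qquad x\to\infty.
\end{equation}
\item Suppose that $I_1(\eta)<\infty$. Then there is a $(1,\eta)$-regular system with $\psi(x)\asymp x$ in which $\sqrt2\,\Omega(n)$ is not equidistributed modulo $1$.
\end{enumerate}
\end{mainthm}

In particular, the remainder $O(x\exp(-c\sqrt{\log\log x}))$ is sufficient for every $c>0$, and no smaller power of $\log\log x$ is. More finely, with $V=\log\log x$ and $\alpha\ge0$, the remainder $O(x\exp(-\sqrt V/(\log\log V)^\alpha))$ is sufficient exactly when $\alpha\le1/2$.

Behind Theorem \ref{thm:A} is a statement about the distribution of prime-factor counts. Split the primes into classes $P_1,\dots,P_d$, some of which may be empty, and call $P_j$ \emph{divergent} if $\sum_{p\in P_j}1/p=\infty$. Let $\bO(n)\in\Z^d$ list the numbers of prime factors of $n$ in the classes, with multiplicity, and set
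\[
w_x(\bk):=\frac{\#\{n\le x:\bO(n)=\bk\}}{N(x)},\qquad \bk\in\Z^d.
\]
We write $\be_1,\dots,\be_d$ for the standard basis of $\Z^d$, and $e(u):=e^{2\pi iu}$.

\begin{mainthm}\label{thm:B}
Let $d\ge1$, and let $\eta$ be admissible.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Suppose that $I_d(\eta)=\infty$. Then, for every $(d,\eta)$-regular system, every partition of its primes into $d$ classes, and every divergent class $P_j$,
\begin{equation}\label{eq:shift}
\sum_{\bk\in\Z^d}|w_x(\bk)-w_x(\bk-\be_j)|\longrightarrow0,\qquad x\to\infty.
\end{equation}
\item Suppose that $I_d(\eta)<\infty$, and put $\theta_j:=2^{j/(d+1)}$ for $1\le j\le d$. Then there are a $(d,\eta)$-regular system with $\psi(x)\asymp x$ and a partition into $d$ divergent classes for which $\E_{n\le x}e(\theta\cdot\bO(n))$ does not tend to $0$. For this partition \eqref{eq:shift} fails for every $j$.
\end{enumerate}
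\end{mainthm}

The counterexamples come from rotations, and the next theorem explains why. If $p$ lies in the class with index $j(p)$, define
\[
D(\theta,t):=\sum_p\frac{1-\cos(2\pi\theta_{j(p)}-t\log p)}{p}\in[0,\infty],\qquad(\theta,t)\in\T^d\times\R.
\]

\begin{mainthm}\label{thm:C}
For every $d\ge1$ there is a constant $A_d$ with the following property. Suppose that $a>0$ and
\begin{equation}\label{eq:weak}
N(x)=ax+O\big(x(\log\log x)^{-A_d}\big).
\end{equation}
Then, for every partition of the primes into $d$ classes and every $j$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \eqref{eq:shift} holds;
\item $\E_{n\le x}e(\theta\cdot\bO(n))\to0$ for every $\theta\in\T^d$ with $\theta_j\ne0$;
\item $D(\theta,t)=\infty$ for every $\theta\in\T^d$ with $\theta_j\ne0$ and every $t\in\R$.
\end{enumerate}
\end{mainthm}

No rate and no uniformity in $\theta$ is required in (ii) or (iii). This is what allows Theorem \ref{thm:B} to reach the exact threshold. For $d=1$, it says that under \eqref{eq:weak} the Erd\H{o}s--Delange theorem implies the Bergelson--Richter theorem. We also show that \eqref{eq:weak} alone gives \eqref{eq:BR} when $T$ is weakly mixing (Corollary \ref{cor:wm}).

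To state the dynamical form of Theorem \ref{thm:B}, we carry over two notions from \cite{BR}, in the equivalent form given by \cite[Section 3]{BG}.

\begin{definition}
Let $S=(S_n)$ be an action of the integers of a Beurling system by continuous maps on a compact metric space $Y$.
\begin{enumerate}[label=(\alph*)]
\item The \emph{generators} of $S$ are the distinct maps among the $S_p$ with $p$ prime.
\item An action with finitely many generators is \emph{strongly uniquely ergodic} if exactly one Borel probability measure $\mu$ on $Y$ is preserved by all generators $R$ such that $\sum_{p:\,S_p=R}1/p=\infty$.
\end{enumerate}
\end{definition}

\begin{mainthm}\label{thm:D}
Let $\eta$ be admissible, with $I_d(\eta)=\infty$. For every $(d,\eta)$-regular system, every strongly uniquely ergodic action with at most $d$ generators, and every $f\in C(Y)$,
\[
\sup_{y\in Y}\left|\E_{n\le x}f(S_ny)-\int_Yf\,d\mu\right|\longrightarrow0,\qquad x\to\infty.
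\]
The assertion is false for every admissible $\eta$ with $I_d(\eta)<\infty$.
\end{mainthm}

Thus the remainder $O(x/\log^\gamma x)$, with any $\gamma>0$, suffices for all finitely generated actions at once.

\medskip

For the ordinary integers, the convergence in Theorems \ref{thm:A} and \ref{thm:D} is due to Bergelson and Richter \cite{BR}. Analogues were obtained by Wang \cite{Wang} for arithmetic semigroups arising from finite fields, by Donoso, Le, Moreira, and Sun \cite{DLMS} for the Gaussian integers, and by C\'espedes and Donoso \cite{CD} for ideals in number fields. Burgin and Giannitsi \cite{BG} treated shrinking sectors of the Gaussian integers. A prime number theorem is available in each of these settings.

For Beurling systems the closest results concern a single multiplicative function. Zhang \cite{Zhang} extended Hal\'asz's mean value theorem to a class of systems containing those with $\gamma>1$. Debruyne, Maes, and Vindas \cite{DMV} proved it assuming only $N(x)\sim ax$ and $\psi(x)\ll x$. Under those two hypotheses their theorem gives the equivalence of (ii) and (iii) above. It does not decide whether these conditions hold, and it does not give (i). Theorem \ref{thm:A}(b) shows that all three can fail under their hypotheses.

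\medskip
\noindent\textbf{Proof Outline}\\
We start from two ideas of Burgin and Giannitsi \cite{BG}. The first, which refines the method of \cite{BR}, is to obtain shift invariance by matching divisors cell by cell, after a local thinning that keeps a fixed share of their reciprocal mass. The second is that a function with boundedly many values on the primes cannot follow a rotating phase, however those values are distributed. Lemma \ref{lem:matching} combines the two: among $d+1$ separated cells, two are dominated by the same class, and after thinning their primes can be paired.

Our cells are too long for one matching to suffice. Instead, for each large $r$ we pair primes of the same class whose logarithms differ by about $r$. In a Poisson model for the small prime factors of an integer, exchanging paired primes moves $\log n$ and leaves $\bO(n)$ unchanged. This smooths the joint law of $(\bO(n),\log n)$ at scale $r$, with an error that is summable over dyadic $r$. Hence most of that law is as spread out as it can be, up to a constant factor (Lemma \ref{lem:flat}). Extracting two-point distributions from independent summands is a device of Mineka \cite{Min}, and summing the defects over scales is borrowed from work on Bernoulli convolutions \cite{Var,Kit}.

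Only half of the Poisson intensity is spent on this step. The other half damps every frequency at which $D$ is large, and Plancherel's theorem gives shift invariance in the model. A convolution argument in the style of Daboussi \cite{Dab} transfers this to the integers, which proves Theorem \ref{thm:C}.

If $D(\theta,t)<\infty$ with $t\neq0$, simultaneous approximation to $\theta$ makes the zeta function large near $1+ikt$ for suitable $k$. Comparing this with \eqref{eq:regular} produces the integral test. For the converse we concentrate the logarithms of the primes of $P_j$ near $\theta_j+\Z$. Prime measures on a shifted progression appear in \cite[Example 4.1]{DDV}, where $N(x)/x$ oscillates. We use badly approximable shifts and add as much noise as the finiteness of $D$ permits, and we discretize as in \cite{Dia}.

\medskip
We finish with notation. Put $\T:=\R/\Z$, and let $\|\alpha\|_\T$ be the distance from $\alpha$ to $\Z$. Implied constants may depend on $d$, on $\eta$, and on the system. The zeta function of the system is $\zeta(s):=\sum_nn^{-s}=\prod_p(1-p^{-s})^{-1}$, and we write
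\[
E(u):=e^{-u}N(e^u)-a,\qquad u\ge0.
\]

The group $G:=\Z^d\times\R$ carries the product of counting measure and Lebesgue measure, and $\phi(n):=(\bO(n),\log n)\in G$. Functions on $\R$ are viewed as functions on $G$ supported on $\{0\}\times\R$, and functions on $\Z^d$ as measures on $\Z^d\times\{0\}$. Fourier transforms are taken against $e(\theta\cdot\bk)e^{-itu}$. For a finite positive measure $\rho$ on $G$, of mass $\|\rho\|$, the compound Poisson law is
\[
\Po(\rho):=e^{-\|\rho\|}\sum_{k\ge0}\frac{\rho^{*k}}{k!},\qquad\text{so that}\qquad\Po(\rho+\rho')=\Po(\rho)*\Po(\rho').
\]
For $U\ge1$ we set
\begin{gather*}
\nu_U:=\sum_{\log p\le U}\frac{\delta_{\phi(p)}}p,\qquad\lambda_U:=\Po(\nu_U/2),\\
L_j(U):=\sum_{p\in P_j,\ \log p\le U}\frac1p,\qquad\mathcal V_U:=U\prod_{j=1}^d(1+L_j(U))^{1/2}.
\end{gather*}
Finally, $h(u):=e^{-u}\mathbf 1_{u\ge0}$. For $g\in L^1(\R)$ we write $g_r(u):=g(u/r)/r$. The Fej\'er kernel $F(u):=2\sin^2(u/2)/(\pi u^2)$ is a probability density, $F\ge1/8$ on $[-1,1]$, and $\widehat F$ is supported in $[-1,1]$.

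\section{Proof of the Shift Invariance Criterion}
\subsection{Auxiliary results}

Define
\[
\beta:=\cos\frac1{8d+4},\qquad b:=\frac{1-\beta^{1/2}}{40d(2d+1)},\qquad A=A_d:=\frac{10}b.
\]
In this section we fix a system satisfying \eqref{eq:weak} and a partition into $d$ classes. The first lemma bounds the arithmetic problem by its Poisson model.

\begin{lemma}\label{lem:transfer}
For every finitely supported $q:\Z^d\to\mathbb C$ and every $U\ge1$,
\[
\limsup_{x\to\infty}\|q*w_x\|_{\ell^1(\Z^d)}\le\|q*\lambda_U*\lambda_U*h\|_{L^1(G)}.
\]
\end{lemma}

The next lemma contains all that we shall know about the location of the primes.

\begin{lemma}\label{lem:cells}
For all sufficiently large $u$, and every interval $I\subset[u,2u]$ of length $|I|\ge u(\log u)^{-A/4}$,
\[
\sum_{\log p\in I}\frac1p\ge\frac{|I|}{40u}.
\]
Moreover, for $U\ge2$,
\begin{equation}\label{eq:mertens}
\sum_{\log p\le U}\frac1p\ll\log U,\qquad\sum_{\log p\le U}\frac{\log p}p\ll U.
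\end{equation}
\end{lemma}

From it we construct the matching.

\begin{lemma}\label{lem:matching}
There is $r_0\ge3$ such that the following holds. Let $r_0\le r\le U$, and put $Z:=\min\{U,r(\log r)^{A/5}\}$. Then there are weights $\omega(p,p')\ge0$ on pairs of primes such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item if $\omega(p,p')>0$, then $p$ and $p'$ are in the same class, and $r/(2d+1)\le\log(p'/p)\le r$;
\item the measure $\rho:=\sum_{p,p'}\omega(p,p')(\delta_{\phi(p)}+\delta_{\phi(p')})$ satisfies $\rho\le\nu_U/2$;
\item $\|\rho\|\ge\log(Z/2r)/(40d(2d+1))$.
\end{enumerate}
\end{lemma}

The measure $\lambda_U$ lives mostly on a box of volume comparable to $\mathcal V_U$. Using the matching at all scales shows that it does not concentrate inside that box.

\begin{lemma}\label{lem:flat}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all sufficiently large $U$, some measure $\lambda'$ with $0\le\lambda'\le\lambda_U$ satisfies
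\[
\|\lambda_U-\lambda'\|\le\varepsilon,\qquad\|\lambda'*h\|_{L^2(G)}^2\le C_\varepsilon/\mathcal V_U.
\]
\end{lemma}

These lemmas lead to the main estimate of the paper.

\begin{proposition}\label{prop:spectral}
For every $\varepsilon>0$ there are $C,H\ge1$ with the following property. If $q:\Z^d\to\mathbb C$ has finite support, contained in the subgroup generated by those $\be_j$ for which $P_j$ is divergent, then
\[
\limsup_{x\to\infty}\|q*w_x\|_1\le3\varepsilon\|q\|_1+C\sup_{\theta\in\T^d,\ |t|\le H}|\widehat q(\theta)|\,e^{-D(\theta,t)/2}.
\]
\end{proposition}

\subsection{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Factor each integer as $ml$, where the prime factors of $m$ have $\log p\le U$ and those of $l$ have $\log p>U$. Let $N_U(x)$ count the $l\le x$, and put $\Pi:=\prod_{\log p\le U}(1-1/p)$. Inclusion--exclusion over finitely many primes gives $N_U(x)\sim a\Pi x$. Also $N_U(x)\le N(x)\ll x$ for all $x>0$. Set
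\[
B(y):=\sum_{\bk}\Big|\sum_{m\le y}q(\bk-\bO(m))\Big|.
\]
Adding the $m$ one at a time in nondecreasing order, we can write $B(y)=\sum_{m\le y}c_m$ with $|c_m|\le\|q\|_1$. By the triangle inequality and a translation of $\bk$ by $\bO(l)$,
\[
N(x)\|q*w_x\|_1\le\sum_{l\le x}B(x/l)=\sum_mc_mN_U(x/m).
\]
Since $\sum_m1/m<\infty$, dominated convergence yields
\[
\limsup_{x\to\infty}\|q*w_x\|_1\le\Pi\sum_m\frac{c_m}m=\Pi\int_0^\infty B(e^u)e^{-u}\,du=\|q*\Lambda*h\|_{L^1(G)},
\]
where $\Lambda:=\Pi\sum_mm^{-1}\delta_{\phi(m)}$. The identity $(1-z)^{-1}=\exp(\sum_{k\geq1}z^k/k)$ shows that
\[
\Lambda=\Po\Big(\sum_{\log p\le U}\sum_{k\ge1}\frac{\delta_{k\phi(p)}}{kp^k}\Big).
\]
Thus $\Lambda$ is the convolution of $\Po(\nu_U)=\lambda_U*\lambda_U$ with a probability measure, and the lemma follows.
\end{proof}

For $s=\sigma+it$ with $\sigma>0$, partial summation gives
\begin{equation}\label{eq:laplace}
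\frac{\zeta(1+s)}{1+s}-\frac as=\int_0^\infty E(u)e^{-su}\,du.
\end{equation}
As $E$ is bounded, splitting the integral at $\sigma^{-1/2}$ shows that, for $0<\sigma\le1$,
\begin{equation}\label{eq:zeta}
\zeta(1+s)=\frac as+O\Big(\frac{1+|t|}\sigma\Big(\sigma^{1/2}+\sup_{u\ge\sigma^{-1/2}}|E(u)|\Big)\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
Put $\sigma:=1/u$ and $M:=(\log u)^{A/3}$. By \eqref{eq:weak} and \eqref{eq:zeta}, for $m\in\{1,2\}$ and $|\tau|\le M$,
\[
\zeta\big(1+\sigma(m+i\tau)\big)=\frac a{\sigma(m+i\tau)}\big(1+O(M^{-2})\big).
\]
Take logarithms, with the branch fixed by continuity from $\tau=0$, and subtract the case $m=2$ from the case $m=1$. The higher prime powers contribute $O(\sigma)$, because $p^{-k\sigma}-p^{-2k\sigma}\le k\sigma\log p$. Hence the measures
\[
\xi:=\sum_p\frac{p^{-\sigma}-p^{-2\sigma}}p\,\delta_{\sigma\log p},\qquad \xi_0:=\frac{e^{-v}-e^{-2v}}v\,\mathbf 1_{v>0}\,dv
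\]
satisfy
\[
\widehat\xi(\tau)=\log\frac{2+i\tau}{1+i\tau}+O(M^{-2})=\widehat{\xi_0}(\tau)+O(M^{-2}),\qquad|\tau|\le M.
\]
Let $J:=\sigma I\subset[1,2]$. Selberg's minorant (see \cite{Vaa}) is a continuous integrable function $g\le\mathbf 1_J$ with $\int(\mathbf 1_J-g)=2\pi/M$ and with $\widehat g$ supported in $[-M,M]$. In particular $\widehat g\ll1$. The density of $\xi_0$ is at most $1$ everywhere and at least $1/20$ on $[1,2]$. Fourier inversion therefore gives
\[
\sum_{\log p\in I}\frac1p\ge\xi(J)\ge\int g\,d\xi=\int g\,d\xi_0+O(M^{-1})\ge\frac{|I|}{20u}-O(M^{-1}).
\]
This proves the first assertion. Taking $\tau=0$ shows that $\xi([1,2])\ll1$, so $\sum_{u\le\log p\le2u}1/p\ll1$. Summing over dyadic $u$ gives \eqref{eq:mertens}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:matching}]
Let $m$ be an integer with $1\le m\le Z/r-1$. Divide $(mr,(m+1)r]$ into $2d+1$ equal cells, and keep the $d+1$ cells in odd positions. If $r_0$ is large, then $u:=mr$ satisfies
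\[
u(\log u)^{-A/4}\le r(\log r)^{-A/20}\le\frac r{2d+1},
\]
so Lemma \ref{lem:cells} applies to every cell. In each retained cell $I$ we may thus choose a class $P_j$ with
\[
\sum_{p\in P_j,\ \log p\in I}\frac1p\ge2s_m,\qquad s_m:=\frac1{80d(2d+1)m}.
\]
Two retained cells $I$ and $I'$, with $I$ to the left of $I'$, receive the same class $P_j$. Let $W,W'\ge2s_m$ be the two reciprocal sums. For $p,p'\in P_j$ with $\log p\in I$ and $\log p'\in I'$, put
\[
\omega(p,p'):=\frac{s_m}{WW'pp'}.
\]
Do this for every $m$, and give all other pairs weight zero.

At least one discarded cell lies between $I$ and $I'$, which gives (a). The total weight of the pairs containing a given $p$ with $\log p\in I$ is $s_m/(Wp)\le1/(2p)$, and likewise for $I'$. Different $m$ use different primes, all with $\log p\le U$, so (b) holds. Finally,
\[
\|\rho\|=2\sum_ms_m\ge\frac{\log\lfloor Z/r\rfloor}{40d(2d+1)},
\]
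and $\lfloor Z/r\rfloor\ge Z/2r$. This is (c).
\end{proof}

We next record what one matching achieves. Fix a Schwartz function $\kappa$ on $\R$ such that $\widehat\kappa=1$ on $[-1,1]$ and $\widehat\kappa=0$ outside $[-2,2]$.

\begin{lemma}\label{lem:onescale}
For $r_0\le r\le U$,
\[
\|\lambda_U*(\kappa_r-\kappa_{2r})\|_{L^1(G)}\ll(r/U)^b+(\log r)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\rho$ and $Z$ be as in Lemma \ref{lem:matching}. By (b), $\lambda_U$ is the convolution of $\Po(\rho)$ with a probability measure, so it suffices to prove the bound for $\Po(\rho)$. Paired primes have the same $\Z^d$-coordinate. Hence $\rho^{*k}$ is $\|\rho\|^k$ times a convex combination of translates of measures on $\{0\}\times\R$ of the form
\[
\xi=\frac{\delta_0+\delta_{\ell_1}}2*\cdots*\frac{\delta_0+\delta_{\ell_k}}2,\qquad\frac r{2d+1}\le\ell_i\le r.
\]
We claim that $\|\xi*(\kappa_r-\kappa_{2r})\|_1\ll\beta^{k/2}$. By scaling we may take $r=1$. The transform of $\kappa_1-\kappa_2$ is supported in $1/2\le|t|\le2$, and there $1/(8d+4)\le|t|\ell_i/2\le1$. On this set,
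\[
|\widehat\xi(t)|=\prod_{i=1}^k|\cos(t\ell_i/2)|\le\beta^k,\qquad|\widehat\xi\,'(t)|\le k\beta^{k-1}.
\]
By Cauchy--Schwarz and Plancherel, $\|g\|_1\ll\|\widehat g\|_2+\|\widehat g\,'\|_2$ for every Schwartz function $g$. This gives the bound $O((k+1)\beta^k)$, and the claim follows. Summing the Poisson series and using (c), we get
\[
\|\Po(\rho)*(\kappa_r-\kappa_{2r})\|_1\ll\exp\big(-(1-\beta^{1/2})\|\rho\|\big)\ll(r/Z)^b.
\]
Since $bA/5=2$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $R<R'$ be powers of $2$ in $[r_0,U]$. Adding the estimates of Lemma \ref{lem:onescale} for $r=R,2R,\dots,R'/2$ gives
\[
\|\lambda_U*(\kappa_R-\kappa_{R'})\|_1\ll(R'/U)^b+1/\log R.
\]
For large $U$ we can therefore choose $R$ depending only on $\varepsilon$, and $R'\asymp_\varepsilon U$, so that the left side is at most $\varepsilon/16$.

Under $\lambda_U$ the $d$ integer coordinates are independent Poisson variables with means $L_j(U)/2$. A Poisson variable of mean $L$ takes each value with probability $O((1+L)^{-1/2})$. Consequently
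\[
M:=\|\lambda_U*\kappa_{R'}\|_\infty\le\frac{\|\kappa\|_\infty}{R'}\max_{\bk}\lambda_U(\{\bk\}\times\R)\ll_\varepsilon\frac1{\mathcal V_U}.
\]
Since $F_R=\kappa_R*F_R$, we have $\lambda_U*F_R\le M+|g|$, where $g:=\lambda_U*(\kappa_R-\kappa_{R'})*F_R$ satisfies $\|g\|_1\le\varepsilon/16$.

Partition $G$ into the segments $Q=\{\bk\}\times[mR,(m+1)R)$, and call $Q$ heavy if $\lambda_U(Q)>16RM$. On any segment $Q$ we have $\lambda_U*F_R\ge\lambda_U(Q)/(8R)$. On a heavy segment it follows that $|g|\ge\lambda_U(Q)/(16R)$. Integrating, we find that the heavy segments have total mass at most $16\|g\|_1\le\varepsilon$.

Let $\lambda'$ be the restriction of $\lambda_U$ to the remaining segments. Then
\[
\|\lambda'*h\|_\infty\le16RM\Big(1+\sum_{m\ge0}e^{-mR}\Big)\le48RM,\qquad\|\lambda'*h\|_1\le1,
\]
and the product of these two bounds controls $\|\lambda'*h\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spectral}]
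Choose $H\ge1$ with $\|h-F_{1/H}*h\|_1\le\varepsilon$. For $c\ge1$, consider the box
\[
B(c):=\big\{(\bk,u)\in G:0\le u\le cU,\ |k_j-L_j(U)|\le c(1+L_j(U))^{1/2}\text{ for all }j\big\},
\]
whose measure is $O_c(\mathcal V_U)$. Under the probability density $\lambda_U*\lambda_U*h$, the coordinate $k_j$ is Poisson with mean $L_j(U)$, and $u$ is nonnegative with mean $O(U)$ by \eqref{eq:mertens}. The inequalities of Chebyshev and Markov give $c=c(\varepsilon)$ such that the complement of $B(c)$ has probability at most $\varepsilon$.

By the assumption on the support of $q$, we have $B(c)+\operatorname{supp}q\subset B(2c)$ for large $U$. Thus $g:=q*\lambda_U*\lambda_U*h$ satisfies $\int_{G\setminus B(2c)}|g|\le\varepsilon\|q\|_1$. With $\lambda'$ from Lemma \ref{lem:flat}, put
\[
g^\flat:=(q*\lambda_U*F_{1/H})*(\lambda'*h).
\]
Then $\|g-g^\flat\|_1\le2\varepsilon\|q\|_1$. Cauchy--Schwarz on $B(2c)$, followed by Plancherel's theorem on $G$, gives
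\begin{align*}
\|g\|_1&\le3\varepsilon\|q\|_1+|B(2c)|^{1/2}\|g^\flat\|_2\\
&\le3\varepsilon\|q\|_1+|B(2c)|^{1/2}\|\lambda'*h\|_2\sup_{\theta,\ |t|\le H}|\widehat q(\theta)\widehat{\lambda_U}(\theta,t)|.
\end{align*}
By Lemma \ref{lem:flat}, the factor before the supremum is at most a constant $C$ independent of $U$ and $q$.

Now $|\widehat{\lambda_U}|=\exp(-D_U/2)$, where $D_U$ is the part of the series $D$ with $\log p\le U$. So the continuous functions $|\widehat q\,\widehat{\lambda_U}|$ decrease to $|\widehat q|e^{-D/2}$ as $U\to\infty$. Their superlevel sets in $\T^d\times[-H,H]$ are nested and compact, and hence their suprema tend to the supremum of the limit. Letting $U\to\infty$ in Lemma \ref{lem:transfer} completes the proof.
\end{proof}

\subsection{Shift invariance}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $q:=\delta_0-\delta_{\be_j}$. The sum in \eqref{eq:shift} is $\|q*w_x\|_1$, and $\widehat q(\theta)=1-e(\theta_j)$. The inequality $|\widehat q(\theta)\widehat{w_x}(\theta)|\le\|q*w_x\|_1$ shows that (i) implies (ii).

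Suppose that $D(\theta,t)<\infty$, and put $f(n):=e(\theta\cdot\bO(n))$. The Euler product gives, for $0<\sigma\le1$,
\[
\log\Big|\sum_n\frac{f(n)}{n^{1+\sigma+it}}\Big|\ge\log\zeta(1+\sigma)-D(\theta,t)-O(1)\ge\log\frac1\sigma-O(1).
\]
If $\sum_{n\le x}f(n)$ were $o(x)$, the Dirichlet series would be $o(1/\sigma)$ as $\sigma\to0$. Therefore
\begin{equation}\label{eq:obstruction}
D(\theta,t)<\infty\quad\Longrightarrow\quad\E_{n\le x}e(\theta\cdot\bO(n))\not\longrightarrow0,
\end{equation}
so (ii) implies (iii).

Finally, assume (iii). The choice $\theta=\be_j/2$, $t=0$ shows that $P_j$ is divergent, so Proposition \ref{prop:spectral} applies to $q$. The function $|\widehat q|e^{-D/2}$ vanishes identically. Hence $\limsup_x\|q*w_x\|_1\le6\varepsilon$ for every $\varepsilon>0$, which is (i).
\end{proof}

\section{Proof of the Integral Test}

Fix $d$ and an admissible $\eta$, and write $K:=K_{d,\eta}$. Admissibility implies that $K$ is increasing and that, for $V\ge2$,
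\begin{equation}\label{eq:K}
V^{1/4}\ll K(V)\ll V^{d/(d+1)},\qquad K(V/2)\ge\frac{K(V)}2,\qquad\frac{K(V)^{d+1}}{V^d}=\eta(V)^{d+1}.
\end{equation}
In particular, every $(d,\eta)$-regular system satisfies \eqref{eq:weak}.

\subsection{The divergent case}

\begin{proposition}\label{prop:noeigen}
Partition the primes of a $(d,\eta)$-regular system into $d$ classes. If $D(\theta,t)<\infty$ for some $\theta$ and some $t\ne0$, then $I_d(\eta)<\infty$.
\end{proposition}

\begin{proof}
Implied constants may depend on $t$. Let $\vartheta_p\in[-\pi,\pi]$ be congruent to $t\log p-2\pi\theta_{j(p)}$ modulo $2\pi$. The hypothesis says that $\sum_p\vartheta_p^2/p<\infty$. For large $V$, put
\[
\sigma:=e^{-V},\qquad Q:=\big\lceil(160V/K(V))^{1/2}\big\rceil,\qquad\Sigma(V):=\sum_{V^{1/8}<\log\log p\le2V}\frac{\vartheta_p^2}p.
\]
Dirichlet's approximation theorem provides an integer $1\le k\le Q^d$ with $\|k\theta_j\|_\T\le1/Q$ for all $j$.

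By \eqref{eq:zeta}, \eqref{eq:regular} and \eqref{eq:K}, we have $|\zeta(1+\sigma+ikt)|\ll k\sigma^{-1}e^{-K(V)/2}$, while $\zeta(1+\sigma)\asymp\sigma^{-1}$. Taking the logarithm of the quotient gives
\begin{equation}\label{eq:lower}
\sum_p\frac{1-\cos(kt\log p)}{p^{1+\sigma}}\ge\frac{K(V)}2-O(\log V).
\end{equation}

We bound the same sum from above. By \eqref{eq:mertens}, the primes with $\log\log p\le V^{1/8}$ contribute $O(V^{1/8})$. Those with $\log\log p>2V$ contribute at most $2\exp(-e^V/2)\log\zeta(1+\sigma/2)=O(1)$. For the others we use
\begin{equation}\label{eq:cos}
1-\cos(\alpha\pm\alpha')\le2(1-\cos\alpha)+2(1-\cos\alpha'),
\end{equation}
which gives $1-\cos(kt\log p)\le k^2\vartheta_p^2+40/Q^2$. Since $\sum_pp^{-1-\sigma}\le V+O(1)$ and $40V/Q^2\le K(V)/4$, the left side of \eqref{eq:lower} is at most
\[
Q^{2d}\Sigma(V)+K(V)/4+O(V^{1/8}).
\]
By \eqref{eq:K}, it follows that $\Sigma(V)\gg K(V)Q^{-2d}\gg\eta(V)^{d+1}$ for all large $V$.

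A prime with $\log\log p=v$ occurs in $\Sigma(V)$ only when $v/2\le V<v^8$. The part of this interval in $[3,\infty)$ has bounded measure with respect to $dV/(V\log V)$. Thus
\[
I_d(\eta)\ll1+\int_3^\infty\frac{\Sigma(V)}{V\log V}\,dV\ll1+\sum_p\frac{\vartheta_p^2}p<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\textnormal{(a)}]
Let $\theta_j\ne0$. Then $D(\theta,0)=\infty$ because $P_j$ is divergent, and $D(\theta,t)=\infty$ for $t\ne0$ by Proposition \ref{prop:noeigen}. Apply Theorem \ref{thm:C}.
\end{proof}

\subsection{The convergent case}
Assume now that $I_d(\eta)<\infty$, and let $\theta_j:=2^{j/(d+1)}$. The numbers $1,\theta_1,\dots,\theta_d$ form a basis of a real number field, so $\max_j\|k\theta_j\|_\T\gg|k|^{-1/d}$ for all integers $k\ne0$; see \cite[Chapter II, \S4]{Sch}. Consequently the numbers $c_k:=d^{-1}\sum_je(-k\theta_j)$ satisfy
\begin{equation}\label{eq:bad}
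1-\max\{\re c_k,0\}\gg|k|^{-2/d},\qquad k\ne0,
\end{equation}
with a constant depending only on $d$.

Let $M\ge1$ be a constant to be chosen. Put $u_0:=21$ and $v_0:=\log u_0>3$, and define the decreasing function
\[
\Delta(v):=\frac{M^{d+1}\eta(v)^{d+1}}{v\log v},\qquad v\ge v_0.
\]
It is integrable by assumption. The next lemma says that each nonzero harmonic is damped, either by \eqref{eq:bad} or by noise of variance comparable to $\Delta$.

\begin{lemma}\label{lem:damping}
If $M$ is sufficiently large in terms of $d$, then for all sufficiently large $W$ and all $k\ne0$,
\[
\re c_k\int_{v_0}^We^{-k^2\Delta(v)}\,dv\le W-3K(W).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bad} and the inequality $1-e^{-y}\ge\frac12\min\{1,y\}$, it suffices to show that
\[
\max\Big\{W|k|^{-2/d},\ \int_{v_0}^W\min\{1,k^2\Delta(v)\}\,dv\Big\}\ge cMK(W)
\]
for some $c>0$ depending only on $d$. If $k^2\le(W/(MK(W)))^d$, the first entry is at least $MK(W)$. Suppose that $k^2$ is larger, and put $\tau:=(2d+1)/(2d+2)$. If $k^2\Delta(W^\tau)\ge1$, then the integral is at least $W^\tau-v_0$, which exceeds $MK(W)$ for large $W$ by \eqref{eq:K}. Otherwise the integral is at least
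\[
k^2\int_{W^\tau}^W\Delta(v)\,dv\ge\Big(\frac W{MK(W)}\Big)^dM^{d+1}\eta(W)^{d+1}\log\frac1\tau=MK(W)\log\frac1\tau.\qedhere
\]
\end{proof}

Fix such an $M$. For $u\ge u_0$ and $k\in\Z$, put
\[
a_k(u):=\exp\big(-k^2\Delta(\log\lfloor u\rfloor)\big),\qquad\Theta_j(u):=\frac1d\sum_{k\in\Z}a_k(u)e\big(k(u-\theta_j)\big).
\]
Each $a_k$ is nondecreasing, and
\begin{equation}\label{eq:ak}
0\le a_k(u)\le e^{-k^2\Delta(\log u)},\qquad\sum_ka_k(u)\ll(\log u)^{O(1)}.
\end{equation}
On each interval $[m,m+1)$ with $m\ge u_0$ an integer, $\Theta_j$ is a periodized Gaussian. It is therefore positive, and its integral over that interval is $1/d$. Define
\[
\Pi_j(x):=\int_{u_0}^{\log x}\frac{e^u\Theta_j(u)}u\,du\quad(x\ge e^{u_0}),\qquad P_j:=\{\Pi_j^{-1}(1),\Pi_j^{-1}(2),\dots\},
\]
and set $\Pi_j(x):=0$ for $x<e^{u_0}$. Our primes are the disjoint union of $P_1,\dots,P_d$.

The counting function of $P_j$ is $\lfloor\Pi_j\rfloor$. Hence, for $1\le y<z\le\infty$ and continuously differentiable $g$,
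\begin{equation}\label{eq:discrete}
\Big|\sum_{p\in P_j,\ y<p\le z}g(p)-\int_y^zg\,d\Pi_j\Big|\le2\sup_{(y,z)}|g|+\int_y^z|g'|,
\end{equation}
whenever the terms converge. Taking $g(x)=1/x$ shows that each class is divergent. Taking $g(x)=(\log x)/x$ gives
\begin{equation}\label{eq:cheb}
\sum_{\log p\le u}\frac{\log p}p=u+O(1),
\end{equation}
and therefore $\psi(x)\asymp x$ for large $x$. Taking $g(x)=(1-\cos(2\pi(\log x-\theta_j)))/x$ gives
\begin{equation}\label{eq:finiteD}
D(\theta,2\pi)\ll1+\sum_{m\ge u_0}\frac{1-a_1(m)}m\ll1+\int_{v_0}^\infty\Delta(v)\,dv<\infty.
\end{equation}
It remains to count the integers. We begin with the zeta function.

\begin{lemma}\label{lem:examplezeta}
There is $a>0$ with the following property. Let $s=\sigma+it$ with $0<\sigma\le1$, let $k$ be an integer nearest to $t/2\pi$, and put $z:=s-2\pi ik$. If $k=0$, then $\zeta(1+s)=a/s+O(|s|^{-2/3})$. If $k\ne0$, then
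\[
\zeta(1+s)\ll\frac{|k|^{1/4}}{|z|}\exp\big(-3K(W)\big),\qquad W:=\max\{1,\log(1/|z|)\}.
\]
\end{lemma}

\begin{proof}
For $\re z\ge0$, $z\ne0$, and $l\in\Z$, put $J_l(z):=\int_{u_0}^\infty a_l(u)e^{-zu}\,du/u$. Expanding each $\Theta_j$, we obtain
\begin{equation}\label{eq:logzeta}
\log\zeta(1+s)=\sum_{l\in\Z}c_lJ_l(s-2\pi il)+\mathcal R(s),
\end{equation}
where $\mathcal R$ accounts for the higher prime powers and for the differences $\lfloor\Pi_j\rfloor-\Pi_j$. This function is analytic for $\re s>-1/2$. We have $\mathcal R(s)\ll\log\log(|t|+10)$ for $0<\sigma\le1$, by estimating trivially up to $y=|t|+10$ and applying \eqref{eq:discrete} with $g(x)=x^{-1-s}$ beyond $y$.

Since $a_l$ is nondecreasing, the total variation of $a_l(u)/u$ on $[u_1,\infty)$ is at most $2\int_{u_1}^\infty a_l(u)u^{-2}\,du$. Integration by parts gives, for $u_1\ge u_0$,
\begin{equation}\label{eq:tail}
\Big|\int_{u_1}^\infty a_l(u)e^{-zu}\frac{du}u\Big|\le\frac4{|z|}\int_{u_1}^\infty\frac{a_l(u)}{u^2}\,du.
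\end{equation}
For $l\ne k$ we have $|s-2\pi il|\ge\pi$. By \eqref{eq:ak} and \eqref{eq:tail}, these $l$ contribute $O(1)$ in total to \eqref{eq:logzeta}. If $|z|$ is bounded below, the term $l=k$ is also $O(1)$, and both assertions hold. So assume that $|z|$ is small.

Suppose that $k\ne0$. Use $|e^{-zu}-1|\le|z|u$ for $u\le1/|z|$, and \eqref{eq:tail} for larger $u$. This gives
\[
J_k(z)=\int_{u_0}^{1/|z|}a_k(u)\frac{du}u+O(1).
\]
If $\re c_k>0$, then \eqref{eq:ak} and Lemma \ref{lem:damping} yield $\re(c_kJ_k(z))\le W-3K(W)+O(1)$. If $\re c_k\le0$, the same bound is immediate. This proves the second assertion.

Suppose that $k=0$. The function $J_0$ is an exponential integral, and $J_0(s)+\log s$ extends to an entire function. Splitting the remaining integrals at $u_1:=|s|^{-1/2}$ and using \eqref{eq:ak} and \eqref{eq:tail}, we get
\[
\sum_{l\ne0}|J_l(s-2\pi il)-J_l(-2\pi il)|\ll\big(|s|u_1+u_1^{-1}\big)(\log u_1)^{O(1)}\ll|s|^{1/3}.
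\]
Thus $s\zeta(1+s)=a+O(|s|^{1/3})$ for a constant $a\ne0$. Taking $s$ real shows that $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\textnormal{(b)}]
We show that the system just constructed is $(d,\eta)$-regular, with $a$ as in Lemma \ref{lem:examplezeta}. Let $x$ be large, and put $u:=\log x$, $V:=\log u$, and $\sigma:=1/u$. Chebyshev's identity reads
\begin{equation}\label{eq:identity}
\sum_{n\le x}\log n=\sum_{n\le x}\psi(x/n)=\sum_{p^k\le x}N(x/p^k)\log p.
\end{equation}
The middle sum is $O(x\zeta(1+\sigma))=O(xu)$, so $N(x)-N(\sqrt x)\ll x$. Also $N(\sqrt x)\le\zeta(2)x$. Hence $N(x)\ll x$, and $E$ is bounded.

We first estimate $E$ in mean square. Apply Plancherel's theorem to \eqref{eq:laplace}, and use Lemma \ref{lem:examplezeta}. The range $|t|\le\pi$ contributes $O(\sigma^{-1/3})$. For $k\ne0$ we divide the range $|t-2\pi k|\le\pi$ according to whether $|z|\ge\sigma^{1/2}$. When $|z|<\sigma^{1/2}$, we have $K(W)\ge K(V)/2$ by \eqref{eq:K}. Therefore
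\begin{equation}\label{eq:meansquare}
\int_0^\infty E(v)^2e^{-2\sigma v}\,dv\ll\sigma^{-1/3}+\sum_{k\ne0}|k|^{-3/2}\big(\sigma^{-1/2}+\sigma^{-1}e^{-3K(V)}\big)\ll ue^{-3K(V)}.
\end{equation}

Next we pass to a pointwise bound. The left side of \eqref{eq:identity} is $uN(x)+O(x)$. Dividing by $x$ and using \eqref{eq:cheb}, we find that
\[
uE(u)=\sum_{p\le x}\frac{\log p}pE(u-\log p)+O(1).
\]
Let $E_m:=\sup_{[m,m+1]}|E|$ for ordinary integers $m\ge1$. By \eqref{eq:cheb}, the weights $(\log p)/p$ have bounded sum as $\log p$ ranges over any interval of length $1$. Hence
\begin{equation}\label{eq:pointwise}
u|E(u)|\ll1+\sum_{1\le m\le u}E_m.
\end{equation}
As $N$ is nondecreasing, $E(v+\ell)\ge E(v)-C\ell$ for all $v,\ell\ge0$, where $C:=a+\sup|E|$. So, for $v\ge1$, we have $|E|\ge|E(v)|/2$ on an interval of length $|E(v)|/2C$ with one endpoint at $v$. It follows that $E_m^3\ll\int_{m-1}^{m+2}E^2$. By \eqref{eq:pointwise}, H\"older's inequality and \eqref{eq:meansquare},
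\[
|E(u)|\ll\frac1u+\Big(\frac1u\int_0^{u+2}E(v)^2\,dv\Big)^{1/3}\ll e^{-K(V)}.
\]
This is \eqref{eq:regular}.

By \eqref{eq:finiteD} and \eqref{eq:obstruction}, the averages $\E_{n\le x}e(\theta\cdot\bO(n))$ do not tend to $0$. No $\theta_j$ is an integer, so Theorem \ref{thm:C} shows that \eqref{eq:shift} fails for every $j$.
\end{proof}

\subsection{The ergodic theorems}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:D}]
Suppose that $I_d(\eta)=\infty$. Let $R_1,R_2,\dots$ be the generators, and let $P_j:=\{p:S_p=R_j\}$, adding empty classes if there are fewer than $d$. The generators commute, so $S_n$ depends only on $\bO(n)$, and composing with $R_j$ amounts to adding $\be_j$. If $P_j$ is divergent and $f\in C(Y)$, then Theorem \ref{thm:B}(a) gives
\[
\sup_{y\in Y}\Big|\E_{n\le x}\big(f(R_jS_ny)-f(S_ny)\big)\Big|\le\|f\|_\infty\sum_{\bk}|w_x(\bk)-w_x(\bk-\be_j)|\longrightarrow0.
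\]
Take any $x_i\to\infty$ and $y_i\in Y$. Every weak-$*$ limit point of the measures $\E_{n\le x_i}\delta_{S_ny_i}$ is then preserved by each $R_j$ with $P_j$ divergent, and so equals $\mu$. By compactness the whole sequence converges to $\mu$. This proves the uniform convergence in Theorem \ref{thm:D}. Theorem \ref{thm:A}(a) is the case $d=1$, $S_n=T^{\Omega(n)}$; the single class is divergent because $\zeta(1+\sigma)\to\infty$.

If $I_d(\eta)<\infty$, take the system of Theorem \ref{thm:B}(b), and let $S_ny:=y+\theta\cdot\bO(n)$ on $\T$. The generators are irrational rotations and all classes are divergent, so this action is strongly uniquely ergodic. Convergence fails for $f(y)=e(y)$. For $d=1$ we have $\theta_1=\sqrt2$, which gives Theorem \ref{thm:A}(b).
\end{proof}

\section{Arithmetic and Dynamical Consequences}
\subsection{Polynomials in \texorpdfstring{$\Omega$}{Omega}}
Shift invariance also handles functions of $\Omega(n)$ that are not multiplicative. The following statement was proved for the ordinary integers in \cite{BR}.

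\begin{corollary}
Let $\eta$ be admissible with $I_1(\eta)=\infty$, and let $Q$ be a real polynomial with an irrational coefficient other than the constant term. In every $(1,\eta)$-regular system, $Q(\Omega(n))$ is equidistributed modulo $1$.
\end{corollary}

\begin{proof}
Fix an integer $m\ne0$. For every fixed $L$, Theorem \ref{thm:B}(a) gives
\[
\E_{n\le x}e\big(mQ(\Omega(n))\big)=\sum_kw_x(k)\,\frac1L\sum_{l=1}^Le\big(mQ(k+l)\big)+o(1).
\]
By Weyl's theorem, in the form that $(Q(l))$ is well distributed modulo $1$, the inner average tends to $0$ as $L\to\infty$, uniformly in $k$. Now apply Weyl's criterion.
\end{proof}

\subsection{Weakly mixing systems}
When $T$ has no nontrivial eigenvalues, the integral test is not needed.

\begin{corollary}\label{cor:wm}
Suppose that \eqref{eq:weak} holds with $d=1$. If $(X,T)$ is uniquely ergodic and its invariant measure $\mu$ is weakly mixing, then \eqref{eq:BR} holds for every $f\in C(X)$.
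\end{corollary}

\begin{proof}
We may assume that $\int f\,d\mu=0$ and $\|f\|_\infty\le1$. Fix $\varepsilon\in(0,1)$, take $C$ and $H$ from Proposition \ref{prop:spectral}, and let
\[
\Gamma:=\{(\theta,t)\in\T\times[-H,H]:e^{-D(\theta,t)/2}\ge\varepsilon/C\}.
\]
We claim that $\Gamma$ is finite. By \eqref{eq:cos}, $D$ is bounded on $\Gamma-\Gamma$. For small $t\ne0$, apply Lemma \ref{lem:matching} with $r=1/|t|$ and $U$ large. Together with \eqref{eq:cos}, it gives
\[
D(\theta,t)\ge\sum_{p,p'}\omega(p,p')\big(1-\cos(t\log(p'/p))\big)\gg\log\log(1/|t|),
\]
uniformly in $\theta$. Also $D(\theta,0)=\infty$ for $\theta\ne0$. So the $t$-coordinates of distinct points of $\Gamma$ are uniformly separated, which proves the claim.

The sequence $W(k):=\prod_{(\theta,t)\in\Gamma}\max\{0,\varepsilon/C-|1-e(k\theta)|\}$ is nonnegative, Bohr almost periodic, and positive at $0$. It therefore has positive mean. For large $L$, let $q_L$ be the probability distribution on $\{1,\dots,L\}$ proportional to $W$. Then $|1-\widehat{q_L}(\theta)|\le\varepsilon/C$ whenever $(\theta,t)\in\Gamma$. Proposition \ref{prop:spectral}, applied to $\delta_0-q_L$, gives $\limsup_x\|w_x-q_L*w_x\|_1\le8\varepsilon$. Hence
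\begin{equation}\label{eq:wm}
\limsup_{x\to\infty}\sup_y\Big|\E_{n\le x}f(T^{\Omega(n)}y)\Big|\le8\varepsilon+\sup_y\Big|\sum_kq_L(k)f(T^ky)\Big|.
\end{equation}

For each $\alpha\in\T$, the averages $f_L:=L^{-1}\sum_{k=1}^Le(k\alpha)f\circ T^k$ tend to $0$ uniformly; compare \cite{Rob}. Indeed, they tend to $0$ in $L^2(\mu)$ by weak mixing, and unique ergodicity applied to $|f_{L_0}|$ gives $\limsup_L\|f_L\|_\infty\le\int|f_{L_0}|\,d\mu$ for every $L_0$. Since $W$ is a uniform limit of trigonometric polynomials, the last term of \eqref{eq:wm} tends to $0$ as $L\to\infty$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\section{Concluding Remarks}
\noindent\textbf{The remainder in the criterion}\\
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D} are sharp within the class of admissible remainders. We make no such claim for Theorem \ref{thm:C}. The exponent $A_d$ is chosen only to make the errors of Lemma \ref{lem:onescale} summable over dyadic scales. With no rate in $N(x)\sim ax$, the method gives errors that tend to zero but need not be summable.

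\begin{question}
Is there a Beurling system with $N(x)\sim ax$, $a>0$, in which \eqref{eq:BR} holds for every uniquely ergodic rotation of a compact abelian group but fails for some other uniquely ergodic system?
\end{question}

\medskip
\noindent\textbf{A prescribed rotation}\\
Proposition \ref{prop:noeigen} uses only the approximations to $\theta$ that Dirichlet's theorem guarantees, and our examples use a vector that has no better ones. For a given irrational number, better approximations can be inserted into the same argument. The critical remainder for a single rotation should therefore depend on its continued fraction.

\begin{question}
Given an irrational $\alpha$, which remainders in $N(x)\sim ax$ force $\alpha\Omega(n)$ to be equidistributed modulo $1$?
\end{question}

For badly approximable $\alpha$, the answer is the test of Theorem \ref{thm:A}, since \eqref{eq:bad} is the only property of $\sqrt2$ that the construction uses.

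\end{document}
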